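\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{font=\upshape}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Gx}{\mathcal{G}_x}
\newcommand{\mx}{\mathfrak{m}_x}
\newcommand{\COH}{\mathsf{Coh}}
\newcommand{\QCOH}{\mathsf{QCoh}}
\newcommand{\FL}{\mathsf{Fl}}
\newcommand{\DB}{\mathsf{D}^b_{\COH}}
\newcommand{\SExt}{\mathcal{E}xt}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
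\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frac}{Frac}

\title[Bondal--Orlov in arbitrary characteristic]{The Bondal--Orlov criterion over imperfect fields and for singular and wild stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Bondal--Orlov criterion tests the full faithfulness of a Fourier--Mukai functor on skyscraper sheaves. Hall--Priver proved it for smooth, proper Deligne--Mumford stacks in characteristic $0$, and Frobenius shows that it fails over algebraically closed fields of characteristic $p$. We prove that it holds, with no additional condition, over every imperfect field. More generally, we formulate the criterion for all algebraic stacks of finite type with finite diagonal. We show that it can fail only if the ground field is perfect of characteristic $p$ and the category of coherent sheaves has a block of finite, positive homological dimension. For Deligne--Mumford stacks it fails in all of these cases. In particular, it holds over every field for connected singular stacks and for connected wild orbifolds.
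\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be an algebraic stack of finite type with finite diagonal over a field $k$. The simple objects of $\COH(X)$ are the sheaves $\kappa(x,\xi)$, where $x$ is a closed point and $\xi$ is a simple sheaf on the residual gerbe $\Gx\subseteq X$. We call them \emph{generalized points} at $x$. One would like to decide whether a functor on $\DB(X)$ is fully faithful from its effect on these sheaves. For smooth projective varieties this was done by Bondal and Orlov \cite{BO95} (see also \cite{Bri99}). Lim and Polishchuk \cite{LP21} treated smooth Deligne--Mumford stacks with projective coarse space, and Hall and Priver \cite[Thm.~1]{HP26} treated all smooth, proper Deligne--Mumford stacks. These results assume that $k$ has characteristic $0$.

Let $e(x)$ be the depth of $X$ at $x$, that is, the least $i$ with $\SExt^i(\Orb_{\Gx},\Orb_X)\neq 0$. If $X$ is smooth and connected, then $e(x)=\dim X$. Consider the following condition on a triangulated functor $F\colon\DB(X)\to\mathsf T$.
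\begin{enumerate}[label=(BO)]
\item For all generalized points $\kappa$ at $x$ and $\kappa'$ at $x'$ and all $i\in\Z$, the map
\[
F\colon \Hom(\kappa,\kappa'[i])\to\Hom_{\mathsf T}(F\kappa,F\kappa'[i])
\]
is bijective, except possibly when $x=x'$ and $1\leq i\leq e(x)$.
\end{enumerate}
Fully faithful functors satisfy (BO). If $X$ is smooth, connected and tame, then (BO) is the usual list of Bondal--Orlov conditions. Recall also that $\COH(X)$ is a finite product of indecomposable abelian categories, its \emph{blocks}. Our main result determines when (BO) is sufficient.

\begin{maintheorem}\label{T:main}
Let $X$ be an algebraic stack of finite type with finite diagonal over a field $k$. Let $F\colon\DB(X)\to\mathsf T$ be a $k$-linear triangulated functor that has left and right adjoints and satisfies \textup{(BO)}. Then $F$ is fully faithful in each of the following cases:
\begin{enumerate}
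\item\label{I:field} $k$ is imperfect or has characteristic $0$;
\item\label{I:block} no block of $\COH(X)$ has finite, positive homological dimension;
\item\label{I:ks} each connected component of $X$ has a closed point $x$ such that $F$ is injective on $\Ext^1(\kappa,\kappa')$ for all generalized points $\kappa$, $\kappa'$ at $x$.
\end{enumerate}
Conversely, if $X$ is Deligne--Mumford and neither \eqref{I:field} nor \eqref{I:block} holds, then some such $F$ is not fully faithful.
\end{maintheorem}

In particular, the theorem of Hall--Priver remains true over fields such as $\mathbf F_p(t)$ and $\mathbf F_p((t))$.

\begin{maincorollary}\label{C:imperfect}
Let $X$ and $Y$ be smooth, proper, tame algebraic stacks over an imperfect field $k$, with $X$ connected. Let $K\in\DB(X\times_kY)$. The Fourier--Mukai functor $\Phi_K$ is fully faithful if and only if, for all generalized points $\kappa$ at $x$ and $\kappa'$ at $x'$,
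\[
\Hom(\kappa,\kappa')\xrightarrow{\sim}\Hom(\Phi_K\kappa,\Phi_K\kappa'),
\]
and $\Hom(\Phi_K\kappa,\Phi_K\kappa'[i])=0$ whenever $x\neq x'$ or $i\notin[0,\dim X]$.
\end{maincorollary}

Over a perfect field, one singular or wild point can be enough.

\begin{maincorollary}\label{C:singular}
In the situation of Theorem \ref{T:main}, let $k$ be arbitrary and $X$ connected. Assume that $X$ is not regular, or that $X$ has generically trivial stabilizers and is not tame. Then $F$ is fully faithful.
\end{maincorollary}

Hern\'andez Ruip\'erez, L\'opez Mart\'in and Sancho de Salas observed that pushforward along Frobenius contradicts the criterion over algebraically closed fields of characteristic $p$ \cite[Rem.~1.25]{HLS07}. The converse in Theorem \ref{T:main} is an adaptation of their example. There are criteria for singular schemes in arbitrary characteristic in \cite[Thm.~3.8]{HLS09} and \cite{San09}. They use further test objects, namely complete intersection zero-cycles or Koszul complexes. Condition (BO) involves only generalized points, although at a singular or wild point it concerns infinitely many nonzero groups. In another direction, Pareschi \cite{Par16} weakens the vanishing conditions in characteristic $0$.

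We begin as Bridgeland does, by showing that $GF\kappa$ is a sheaf, where $G$ is the left adjoint of $F$ (\S\ref{S:adjoints}). The proofs in \cite{Bri99,LP21,HP26} then reduce to the generic injectivity of a Kodaira--Spencer map, which they obtain from generic smoothness. Case \eqref{I:ks} extends that reduction, but generic smoothness is not available to us, and we replace it by two arguments. In \S\ref{S:defect} we use local duality to show that full faithfulness can fail only on blocks of finite homological dimension. Such a block is generically the category of modules over an Azumaya algebra. In \S\ref{S:azumaya} we apply the Artin--Procesi theorem to this algebra and obtain a purely inseparable morphism that preserves the residue field of every closed point. Over an imperfect field such a morphism has degree $1$, by a lemma proved in Appendix \ref{A:imperfect}.

In Appendix \ref{A:wpp} we show that the converse needs the Deligne--Mumford hypothesis: (BO) is sufficient for the weighted projective stack $\mathbf P(1,1,p)$ in characteristic $p$. We do not classify the stacks with nonreduced stabilizers for which this happens. For them, as for all $X$, conditions (BO) and \eqref{I:ks} together characterize full faithfulness.

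\subsection{Assumptions and conventions}
Throughout, $X$ is as in Theorem \ref{T:main}, and $\pi\colon X\to X_{\cs}$ is its coarse moduli space \cite{KM97,Ryd13}. We identify the points of $X$ and $X_{\cs}$, and write $\mx$ for the ideal of $\Gx$. Every quasicoherent sheaf on $X$ is the union of its coherent subsheaves, and morphisms in $\DB(X)$ can be computed by injective resolutions in $\QCOH(X)$ \cite[Thm.~C.1]{HNR19}. The homological dimension of an abelian category is the supremum of the $i$ for which $\Ext^i$ is not identically zero. Modules are left modules unless stated otherwise, and $(-)^*$ is the $k$-linear dual.

\section{Generalized points and blocks}\label{S:points}
A \emph{chart} is a flat morphism $\spec R\to X_{\cs}$, with $R$ noetherian, such that $X_R=X\times_{X_{\cs}}\spec R$ has a finite flat cover $w\colon W\to X_R$ by an affine scheme. There is an \'etale cover of $X_{\cs}$ by charts \cite[proof of Thm.~6.12]{Ryd13}. It follows that each generic point of $X_{\cs}$ has an affine open neighbourhood that is a chart, and that the complete local ring at each closed point is a chart. Given a chart, set
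\[
P=(w_*\Orb_W)^\vee,\qquad \Lambda=\End(P)^{\op}.
\]
Then $\Lambda$ is a finite $R$-algebra.

\begin{lemma}\label{L:morita}
The functors $\Hom(P,-)$ and $\Hom(P^\vee,-)$ identify $\COH(X_R)$ with the categories of finitely generated left and right $\Lambda$-modules, respectively. Under these identifications, $\Ext^i_\Lambda(-,\Lambda)$ and $\Ext^i_{\Lambda^{\op}}(-,\Lambda)$ both become $\SExt^i(-,\Orb)$.
\end{lemma}
\begin{proof}
Both $P^\vee$ and $P$ are $w_*\Orb_W$-modules. So if $M$ is quasicoherent, then $P^\vee\otimes M$ and $P\otimes M$ are pushed forward from the affine scheme $W$. They have no higher cohomology, and they have nonzero sections if $M\neq0$. Hence $P$ and $P^\vee$ are projective generators, which gives the first claim. The second follows from $\Ext^i(M,P)=\Gamma(P\otimes\SExt^i(M,\Orb))$ and the same formula for $P^\vee$.
\end{proof}

Fix a closed point $x$. Let $\Lambda_x$ be the algebra of the chart $\widehat\Orb_{X_{\cs},x}$, and let $M_x$ be the $\Lambda_x$-module defined by $M\in\COH(X)$. The category $\FL_x$ of coherent sheaves supported at $x$ is the category of $\Lambda_x$-modules of finite length. By adjunction, $\Ext^i_X(M,N)=\Ext^i_{\Lambda_x}(M_x,N)$ for $N\in\FL_x$.

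By the Artin--Rees lemma, the injective hull in $\QCOH(X)$ of a sheaf supported at $x$ is again supported at $x$. This has two consequences. The $\Ext$ groups between objects of $\FL_x$ depend only on the abelian category $\FL_x$. Also, every morphism $M\to N[j]$ with $M\in\COH(X)$ and $N\in\FL_x$ factors through $M/\mx^nM$ for some $n$.

The \emph{projective} (resp.~\emph{injective}) \emph{dimension} of $N\in\FL_x$ is the supremum of the $i$ such that $\Ext^i(N,\kappa)\neq0$ (resp.~$\Ext^i(\kappa,N)\neq0$) for some $\kappa$. The former is the projective dimension of $N$ over $\Lambda_x$.

Choose a smooth cover $U\to X$ by a scheme, and let $S$ be the local ring of $U$ at a generic point of the preimage of $\Gx$. The morphism $s\colon\spec S\to X$ is flat, $s^*\Orb_{\Gx}$ is the residue field $\ell$ of $S$, and $s^*$ is faithful on $\FL_x$. The ring $S$ has depth $e(x)$, and it is regular if and only if $X$ is regular at $x$.

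The next lemma is a version of \cite[Lem.~5.2]{Bri99} for singular stacks. See \cite{HLS09,San09} for related uses of depth.

\begin{lemma}\label{L:sheaf}
Let $E\in\DB(X)$.
\begin{enumerate}
\item\label{LI:one} Fix $i$. If $\Hom(E,\kappa[i])=0$ for all $\kappa$ at $x$, then $\Ext^i_S(s^*E,\ell)=0$. If $\Hom(\kappa,E[i])=0$ for all $\kappa$ at $x$, then $\Ext^i_S(\ell,s^*E)=0$.
\item\label{LI:two} If $\Hom(E,\kappa[i])=0$ unless $\kappa$ is at $x$ and $0\leq i\leq e(x)$, then $E\in\FL_x$. The same holds with $\Hom(\kappa,E[i])$ in place of $\Hom(E,\kappa[i])$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the complete chart at $x$ we have
\begin{align*}
\Hom(E,P^\vee|_{\Gx}[i])&=\Hom(P,\SExt^i(E,\Orb_{\Gx})),\\
\Hom(P|_{\Gx},E[i])&=\Hom(P,\SExt^i(\Orb_{\Gx},E)).
\end{align*}
The sheaves $P^\vee|_{\Gx}$ and $P|_{\Gx}$ have finite length. So each hypothesis in \eqref{LI:one} makes the corresponding $\SExt$ sheaf vanish, and we apply $s^*$.

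Over a noetherian local ring, a nonzero bounded complex with finitely generated cohomology has a nonzero $\Ext$ group to, and one from, the residue field. Thus \eqref{LI:one}, applied at the other closed points, shows that $E$ is supported at $x$ in both cases of \eqref{LI:two}. In the first case, the minimal free resolution of $s^*E$ lies in degrees $[-e(x),0]$ and has cohomology of finite length. Over a local ring of depth $e(x)$, such a complex is exact in negative degrees by the acyclicity lemma \cite[Lem.~I.1.8]{PS73}. In the second case, the same argument applies to the Matlis dual of $s^*E$.
\end{proof}

For $L\in\FL_x$ set
\[
\nu_iL=\Ext^i_{\Lambda_x}(L,\Lambda_x)^*\in\FL_x.
\]

\begin{lemma}\label{L:serre}
Assume that $S$ is Gorenstein. Write $\Lambda=\Lambda_x$, $e=e(x)$ and $\nu=\nu_e$.
\begin{enumerate}
\item The functor $\nu$ is an autoequivalence of $\FL_x$, with quasi-inverse $N\mapsto\Ext^e_{\Lambda^{\op}}(N^*,\Lambda)$.
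\item For $L,N\in\FL_x$ with $L$ of finite projective dimension, there is a natural isomorphism
\begin{equation}\label{E:serre}
\Ext^i(L,N)^*\simeq\Ext^{e-i}(N,\nu L).
\end{equation}
\item A nonzero object of $\FL_x$ has finite projective dimension if and only if it has finite injective dimension. In that case both are equal to $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\FL_x$ the functors $\SExt^i(-,\Orb)$ vanish for $i\neq e$, and $\SExt^e(-,\Orb)$ is a duality, because this can be checked over $S$. So (1) follows from Lemma \ref{L:morita}. If $L$ has finite projective dimension, then
\[
\mathsf{R}\!\Hom_\Lambda(L,N)\simeq\Ext^e_\Lambda(L,\Lambda)\otimes^{\mathsf L}_\Lambda N[-e],
\]
and dualizing gives (2). If also $L\neq0$, then \eqref{E:serre} shows that $L$ has projective dimension $e$ and that $\nu L$ has injective dimension $e$. By (1), $L$ has injective dimension $e$ too. The same argument for the right module $L^*$ gives the other implication in (3).
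\end{proof}

We now describe the blocks. For a chart, the center of $\Lambda$ is the endomorphism ring of the identity functor of $\COH(X_R)$, and its formation commutes with flat base change. These centers therefore glue to a coherent $\Orb_{X_{\cs}}$-algebra. Let $Z\to X_{\cs}$ be its spectrum. Then $\Orb_Z$ acts on every coherent sheaf $M$, so $M$ has a closed support $\supp_ZM\subseteq|Z|$.

An idempotent of $\Gamma(Z,\Orb_Z)$ splits $\COH(X)$ into a product. Conversely, an endomorphism of the identity functor of $\COH(X)$ extends to $\QCOH(X)$ and then, compatibly, to each $\QCOH(X_R)$, since sheaves on $X_R$ are sheaves on $X$ with a suitable $R$-action. So it is a section of $\Orb_Z$. Hence the blocks of $\COH(X)$ correspond to the connected components of $Z$.

Locally, $\Lambda_x=\prod_z\Lambda_z$, where $z$ runs through the points of $Z$ over $x$ and $\Lambda_z$ has center $\widehat\Orb_{Z,z}$. Any two simple $\Lambda_z$-modules are joined by a chain of simple modules in which consecutive terms have a nonzero $\Ext^1$ in at least one direction.

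\begin{lemma}\label{L:blocks}
\begin{enumerate}
\item\label{LI:onto} Each connected component of $Z$ maps onto a connected component of $X_{\cs}$.
\item\label{LI:prime} If all simple $\Lambda_z$-modules have finite projective dimension, then $X$ is regular at $x$, and $\Lambda_z$ is a prime ring of global dimension $e(x)$.
\item\label{LI:hd} A block has finite homological dimension if and only if the hypothesis of \eqref{LI:prime} holds at all of its closed points $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of a component is closed and connected. For each of its closed points $z$, the projective module $\Lambda_z$ corresponds to a nonzero vector bundle on the connected stack $X\times_{X_{\cs}}\spec\widehat\Orb_{X_{\cs},x}$. So the image contains all generizations of its closed points, and is open. This proves \eqref{LI:onto}.

In \eqref{LI:prime}, let $\kappa$ be a simple $\Lambda_z$-module. Then $s^*\kappa$ is a nonzero $\ell$-vector space of finite projective dimension over $S$ (Lemma \ref{L:sheaf}), so $S$ is regular. By Lemma \ref{L:serre}, all simple $\Lambda_z$-modules have projective dimension $e(x)$. A ring that is finite over a noetherian local central subring, and whose simple modules all have the same finite projective dimension, is a product of prime rings \cite[Thm.~5.3]{BH84}. As its center is local, $\Lambda_z$ is prime.

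The condition in \eqref{LI:hd} is clearly necessary. Suppose that it holds, and let $M$, $N$ belong to the block. The coherent sheaf $\mathsf R^i\pi_*\mathsf R\mathcal{H}om(M,N)$ has completions $\Ext^i_{\Lambda_x}(M_x,N_x)$, so it vanishes for $i>\dim X$. Since $X_{\cs}$ has finite cohomological dimension, the claim follows.
\end{proof}

\section{Adjoints}\label{S:adjoints}
In this section and the next, $F$ is as in Theorem \ref{T:main} and $k$ is arbitrary. Let $G$ and $H$ be the left and right adjoints of $F$. Then $Q=GF$ is a comonad on $\DB(X)$ with counit $\varepsilon$, and $A=HF$ is a monad with unit $\eta$. Both are $k$-linear and triangulated, and
\begin{equation}\label{E:adj}
\Hom(QM,N)\simeq\Hom_{\mathsf T}(FM,FN)\simeq\Hom(M,AN).
\end{equation}
The maps from $\Hom(M,N)$ to these three groups given by $\varepsilon$, $F$ and $\eta$ correspond to each other. The functor $F$ is fully faithful if and only if $\varepsilon$ is an isomorphism.

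\begin{lemma}\label{L:points}
Let $\kappa$ be a generalized point at $x$. There are exact sequences in $\FL_x$
\[
0\to C\kappa\to Q\kappa\xrightarrow{\varepsilon}\kappa\to0,\qquad
0\to\kappa\xrightarrow{\eta}A\kappa\to D\kappa\to0.
\]
Moreover, $C\kappa$ is the unique maximal subobject of $Q\kappa$, and $\kappa$ is the unique simple subobject of $A\kappa$. The projective dimension of $C\kappa$ and the injective dimension of $D\kappa$ are at most $e(x)$.
\end{lemma}
\begin{proof}
Let $C\kappa$ be a cocone of $\varepsilon$ and $D\kappa$ a cone of $\eta$. By \eqref{E:adj} and (BO), the groups $\Hom(C\kappa,\kappa'[i])$ and $\Hom(\kappa',D\kappa[i])$ vanish unless $\kappa'$ is at $x$ and $0\leq i\leq e(x)$. Lemma \ref{L:sheaf} gives the exact sequences and the bounds. The claims about subobjects are (BO) in degree $0$.
\end{proof}

It follows that $Q$ and $A$ restrict to exact functors on $\FL_x$. Since $Q\kappa$ and $A\kappa$ are indecomposable, these functors preserve the decomposition of $\FL_x$ given by $\Lambda_x=\prod_z\Lambda_z$.

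\begin{proposition}\label{P:exact}
If $M\in\COH(X)$, then $QM$ is a sheaf, $\supp QM\subseteq\supp M$, and $\varepsilon\colon QM\to M$ is surjective.
\end{proposition}
\begin{proof}
The group $\Hom(QM,\kappa[i])=\Hom(M,A\kappa[i])$ vanishes for $i<0$, and for all $i$ if $\kappa$ lies outside $\supp M$. By Lemma \ref{L:sheaf}\eqref{LI:one}, $QM$ has no cohomology in positive degrees and $\supp QM\subseteq\supp M$.

Suppose that $\mathcal H^{-j}(QM)\neq0$ for some $j>0$. Choose a simple quotient $\kappa$ of this sheaf, say at $x$, and let $I$ be the injective hull of $\kappa$. The map $\mathcal H^{-j}(QM)\to I$ comes from a morphism $QM\to I[j]$. As $I$ is a filtered union of objects of $\FL_x$, we obtain $N\in\FL_x$ and $\theta\colon QM\to N[j]$ with $\mathcal H^{-j}(\theta)\neq0$. The adjoint morphism $M\to AN[j]$ factors through some $M/\mx^nM$. Hence $\theta$ factors through $Q(M/\mx^nM)$, which is a sheaf. This is a contradiction.

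So $Q$ is exact on $\COH(X)$. For each surjection $M\to\kappa$, the composite $QM\to M\to\kappa$ equals the surjection $QM\to Q\kappa\to\kappa$. Therefore the cokernel of $\varepsilon$ has no simple quotient and is zero.
\end{proof}

Thus $C=\ker(\varepsilon)$ is an exact endofunctor of $\COH(X)$, and $F$ is fully faithful if and only if $C=0$. We next express $A$ as extension of scalars, first on complete charts and then on open ones.

\begin{lemma}\label{L:complete}
Write $\Lambda=\Lambda_x$.
\begin{enumerate}
\item\label{LI:kernel} There is a $\Lambda$-bimodule $\widehat C$, finitely generated and projective on each side, such that $(CM)_x\simeq\widehat C\otimes_\Lambda M_x$ for all $M\in\COH(X)$.
\item\label{LI:module} Let $L\in\FL_x$ and $i\in\Z$. If $\kappa$ embeds in $\nu_iQL$, then so does $A\kappa$. If $\nu_iQL\neq0$, then it has a quotient of the form $A\kappa'$.
\end{enumerate}
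\end{lemma}
\begin{proof}
Let $\Lambda_n$ be the quotient of $\Lambda$ by the $n$th power of the maximal ideal of $\widehat\Orb_{X_{\cs},x}$. Let $T$ be an exact $k$-linear endofunctor of $\FL_x$. Then $T\Lambda_n$ is a finitely generated projective right $\Lambda_n$-module, and $T\simeq T\Lambda_n\otimes_{\Lambda_n}-$ on $\Lambda_n$-modules. So the bimodule $\widehat T=\varprojlim T\Lambda_n$ is finitely generated and projective on the right, and $T\simeq\widehat T\otimes_\Lambda-$. Natural transformations correspond to bimodule maps, and composition corresponds to tensor product.

In particular, $B=\widehat A$ is a ring with a homomorphism $\Lambda\to B$. Also, the adjunction between $Q$ and $A$ extends to one between the exact functors $\widehat Q\otimes_\Lambda-$ and $B\otimes_\Lambda-$ on all $\Lambda$-modules. Hence $\Hom_\Lambda(\widehat Q,-)\simeq B\otimes_\Lambda-$, and $\widehat Q$ is finitely generated and projective on the left as well. For $N\in\FL_x$ we have
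\[
\Hom_\Lambda((QM)_x,N)\simeq\Hom_\Lambda(M_x,AN)\simeq\Hom_\Lambda(\widehat Q\otimes_\Lambda M_x,N).
\]
A finitely generated $\Lambda$-module is the limit of its quotients of finite length. So $(QM)_x\simeq\widehat Q\otimes_\Lambda M_x$, compatibly with $\varepsilon$. This proves \eqref{LI:kernel} with $\widehat C=\ker(\widehat Q\to\Lambda)$.

Every nonzero $B$-submodule of $A\kappa=B\otimes_\Lambda\kappa$ contains $\kappa$, which generates $A\kappa$. So $A\kappa$ is a simple $B$-module, and it embeds in every $B$-module that contains $\kappa$ as a $\Lambda$-submodule. In particular, all finite-dimensional simple $B$-modules have this form. Finally, the right $\Lambda$-module structure of
\[
\Ext^i_\Lambda(QL,\Lambda)\simeq\Ext^i_\Lambda(L,B)
\]
extends to a right $B$-module structure. So $\nu_iQL$ is a $B$-module, and \eqref{LI:module} follows.
\end{proof}

\begin{remark}\label{R:dual}
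The proof of \eqref{LI:module} uses only that $Q$ and $A$ are exact and adjoint, that $A$ is a monad, and that $\kappa$ is the socle of $A\kappa$. On right modules of finite length, the functors $N\mapsto A(N^*)^*$ and $N\mapsto Q(N^*)^*$ have the same properties. When $S$ is Gorenstein, we may therefore dualize the first assertion of \eqref{LI:module}. By Lemma \ref{L:serre}(1), the result is that each $\nu^{-1}A\kappa$ has a quotient of the form $Q\kappa'$.
\end{remark}

\begin{lemma}\label{L:open}
Let $\Lambda$ be the algebra of an open chart, or its factor belonging to one block of $\COH(X)$. Then $Q$ induces a comonad on finitely generated $\Lambda$-modules. Its right adjoint is $B\otimes_\Lambda-$ for a homomorphism of $k$-algebras $\Lambda\to B$. The right $\Lambda$-module $B$ is finitely generated and projective, and every simple $\Lambda$-module $\kappa$ maps isomorphically onto the socle of the $\Lambda$-module $B\otimes_\Lambda\kappa$.
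\end{lemma}
\begin{proof}
For $V\subseteq X$ open, $\COH(V)$ is the Serre quotient of $\COH(X)$ by the sheaves supported outside $V$. So the comonad $Q$ descends, by Proposition \ref{P:exact}. It preserves blocks, because $\Hom(QM,\kappa)=\Hom(M,A\kappa)$ and $A\kappa$ lies in the block of $\kappa$. As $Q$ is exact, it is given by tensoring with the bimodule $Q\Lambda$.

For all simple $\kappa$ we have $\Ext^1_\Lambda(Q\Lambda,\kappa)=\Ext^1_\Lambda(\Lambda,A\kappa)=0$, so $Q\Lambda$ is a projective left module. Hence the right adjoint is $B\otimes_\Lambda-$ with $B=\Hom_\Lambda(Q\Lambda,\Lambda)$. The right adjoint of a comonad is a monad, so $B$ is a ring. The last claim follows from $\Hom(\kappa',\kappa)\simeq\Hom(Q\kappa',\kappa)$.
\end{proof}

\section{The defect locus}\label{S:defect}
Call a closed point $z\in Z$ \emph{defective} if $C\kappa\neq0$ for some simple $\Lambda_z$-module $\kappa$.

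\begin{proposition}\label{P:local}
If $z$ is defective, then every simple $\Lambda_z$-module has finite projective dimension.
\end{proposition}

When $X$ is a scheme we have $C\kappa=\mx Q\kappa$, and the proposition follows from a theorem of Levin and Vasconcelos \cite{LV68}. That argument does not apply to wild stabilizers.

\begin{proof}
Let $x$ be the image of $z$, and write $\Lambda=\Lambda_x$ and $e=e(x)$. All generalized points in this proof are at $x$.

\emph{Step 1: $S$ is Gorenstein.} Suppose not. Then there is an $i>e+1$ such that $E=\SExt^i(\Orb_{\Gx},\Orb)$ is a nonzero vector bundle on $\Gx$. Let $L=P|_{\Gx}$. By Lemma \ref{L:morita}, the right module $\Ext^i_\Lambda(L,\Lambda)$ corresponds to the sheaf $P^\vee\otimes E$. Since
\[
\Hom(P^\vee\otimes E,\kappa)=\Hom(P^\vee,E^\vee\otimes_{\Orb_{\Gx}}\kappa)\neq0,
\]
this sheaf surjects onto every $\kappa$. So $\nu_iL$ contains every $\kappa$. Moreover, under either equivalence of Lemma \ref{L:morita}, the sheaves killed by $\mx$ are the modules killed by the ideal $\Hom(P,\mx P)$ of $\Lambda$. So $\nu_iL$ is killed by $\mx$.

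As $CL$ has projective dimension at most $e$, we have $\nu_iQL\simeq\nu_iL$. By Lemma \ref{L:complete}\eqref{LI:module}, every $A\kappa$ embeds in this sheaf and so is killed by $\mx$. Thus $s^*D\kappa$ is an $\ell$-vector space. By Lemmas \ref{L:points} and \ref{L:sheaf}, $\Ext^j_S(\ell,s^*D\kappa)=0$ for $j>e$. Since $S$ is not regular, $D\kappa=0$ for all $\kappa$. So $\eta$, and hence $\varepsilon$, is an isomorphism on $\FL_x$. This contradicts the choice of $z$.

From now on we use Lemma \ref{L:serre}.

\emph{Step 2: for each $\kappa$ there is a $\kappa^\sharp$ with $\nu Q\kappa\simeq A\kappa^\sharp$.} Lemma \ref{L:complete}\eqref{LI:module} and Remark \ref{R:dual} give surjections
\[
Q\kappa\twoheadrightarrow\nu^{-1}A\kappa^\sharp\twoheadrightarrow Q\kappa'
\]
for some $\kappa^\sharp$ and $\kappa'$. The only simple quotient of $Q\kappa$ is $\kappa$, so $\kappa'\simeq\kappa$. Comparing lengths, both surjections are isomorphisms.

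Now consider the composite
\[
\theta_\kappa\colon\kappa^\sharp\xrightarrow{\ \eta\ }A\kappa^\sharp\simeq\nu Q\kappa\xrightarrow{\ \nu\varepsilon\ }\nu\kappa.
\]
If $\theta_\kappa\neq0$, then $\kappa^\sharp$ is not contained in the unique maximal subobject of $\nu Q\kappa$. So $\nu Q\kappa$ is simple and $C\kappa=0$. If $C\kappa=0$, then $A\kappa^\sharp\simeq\nu\kappa$ is simple, so $\kappa^\sharp\simeq\nu\kappa$ and $D\nu\kappa=0$.

Call $\kappa$ \emph{good} if $C\nu^n\kappa=0$ for all $n\in\Z$. If $\kappa'$ is good, then $C\kappa'=D\kappa'=0$. By \eqref{E:adj}, the maps
\begin{equation}\label{E:good}
\Ext^j(N,\kappa')\to\Ext^j(QN,\kappa'),\qquad
\Ext^j(\kappa',N)\to\Ext^j(\kappa',AN)
\end{equation}
are then bijective for all $j$ and all $N\in\FL_x$.

\emph{Step 3: if $\kappa$ has infinite projective dimension, then it is good.} The object $\nu\kappa$ has infinite injective dimension, so $\Ext^j(N,\nu\kappa)\neq0$ for some $N\in\FL_x$ and $j>e+1$. The cokernel $D\kappa^\sharp$ of $\eta$ and the kernel $\nu C\kappa$ of $\nu\varepsilon$ have injective dimension at most $e$. Hence $\Ext^j(N,\theta_\kappa)$ is bijective. So $\theta_\kappa\neq0$ and $C\kappa=0$. The same applies to each $\nu^n\kappa$.

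\emph{Step 4: if $\kappa'$ is good, and $\Ext^i(\kappa,\kappa')$ or $\Ext^i(\kappa',\kappa)$ is nonzero for some $i$, then $\kappa$ is good.} By Step 3 we may assume that $\kappa$, and hence $Q\kappa$, has finite projective dimension. Suppose that $\Ext^i(\kappa,\kappa')\neq0$. Applying $\Ext^{e-i}(\kappa',-)$ to $\theta_\kappa$ gives
\[
\Ext^{e-i}(\kappa',\kappa^\sharp)\to\Ext^{e-i}(\kappa',\nu Q\kappa)\to\Ext^{e-i}(\kappa',\nu\kappa).
\]
The first map is bijective by \eqref{E:good}. By \eqref{E:serre}, the second is dual to the map $\Ext^i(\kappa,\kappa')\to\Ext^i(Q\kappa,\kappa')$, which by \eqref{E:good} is a bijection of nonzero groups. So $\theta_\kappa\neq0$ and $C\kappa=0$. The same applies to the pairs $(\nu^n\kappa,\nu^n\kappa')$, so $\kappa$ is good. If instead $\Ext^i(\kappa',\kappa)\neq0$, then $\Ext^{e-i}(\nu^{-1}\kappa,\kappa')\neq0$ by \eqref{E:serre}. So $\nu^{-1}\kappa$ is good, and therefore so is $\kappa$.

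By Steps 3 and 4, if one simple $\Lambda_z$-module has infinite projective dimension, then all simple $\Lambda_z$-modules are good, and $z$ is not defective.
\end{proof}

\begin{theorem}\label{T:defect}
The functor $F$ is fully faithful if and only if $Z$ has no defective point. If a connected component $Z_0$ of $Z$ contains a defective point, then $Z_0$ is integral, all of its closed points are defective, and its block has finite, positive homological dimension.
\end{theorem}
\begin{proof}
The bimodule of Lemma \ref{L:complete} decomposes as $\widehat C=\prod_z\widehat C_z$, and $\widehat C_z\neq0$ if and only if $z$ is defective. So for every $M\in\COH(X)$, the closed points of $\supp_ZCM$ are defective. This gives the first assertion.

Let $z$ be defective, with image $x$. By Proposition \ref{P:local} and Lemma \ref{L:blocks}, $\Lambda_z$ is prime. So its center $\widehat\Orb_{Z,z}$ is a domain, which acts faithfully on the nonzero projective module $\widehat C_z$. In particular, $Z$ is reduced at $z$, and $z$ lies on a unique irreducible component $Z_1$ of $Z$.

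The morphism $h\colon X\times_{X_{\cs}}\spec\widehat\Orb_{X_{\cs},x}\to X$ is affine, so $h^*h_*P\to P$ is surjective. Hence some coherent $M\subseteq h_*P$ admits a surjection $M_x\to\Lambda_x$. Then $(CM)_x$ surjects onto $\widehat C_z$. Therefore $\supp_ZCM$ contains a neighbourhood of $z$, and so contains $Z_1$. Thus all closed points of $Z_1$ are defective. By the previous paragraph, $Z$ is reduced at these points and none of them lies on another irreducible component. So $Z_1$ is an integral connected component of $Z$.

Its block has finite homological dimension by Proposition \ref{P:local} and Lemma \ref{L:blocks}. This dimension is positive, since $Q\kappa\to\kappa$ does not split when $C\kappa\neq0$.
\end{proof}

\section{Azumaya algebras}\label{S:azumaya}
We use two facts about rings that satisfy a polynomial identity (PI rings). First, every simple quotient ring of a finitely generated PI algebra over $k$ is finite-dimensional \cite[13.10.3]{MR01}. The second is the Artin--Procesi theorem \cite[13.7.14]{MR01}: if a prime ring satisfies the identities of $n\times n$ matrices and all of its simple quotients are central simple of degree $n$, then it is an Azumaya algebra of degree $n$ over its center.

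\begin{proposition}\label{P:azumaya}
Let $R$ be a finitely generated $k$-algebra that is a domain, and let $\Lambda$ be an Azumaya $R$-algebra of degree $m$. Let $\Lambda\to B$ be a homomorphism of $k$-algebras such that $B$ is a finitely generated projective right $\Lambda$-module. Assume that every simple $\Lambda$-module $\kappa$ maps isomorphically onto the socle of the $\Lambda$-module $B\otimes_\Lambda\kappa$. Then:
\begin{enumerate}
\item the center $R'$ of $B$ is a finitely generated $k$-subalgebra of $R$, and $R$ is a finite projective $R'$-module of some rank $\delta$;
\item $B$ is an Azumaya $R'$-algebra of degree $m\delta$, and $B=\Lambda$ if $\delta=1$;
\item $\spec R\to\spec R'$ induces isomorphisms on the residue fields of closed points, and $\Frac R$ is purely inseparable over $\Frac R'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E$ be the endomorphism ring of the right $\Lambda$-module $B$. It is an Azumaya $R$-algebra of degree $n$, where $\rank_RB=mn$. Left multiplication embeds $B$ in $E$, so $B$ satisfies the identities of $n\times n$ matrices. Also, $B$ is a finitely generated $k$-algebra.

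For a closed point $y$ of $\spec R$, let $\kappa_y$ be the simple $\Lambda$-module at $y$, and let $\Delta_y=\End_\Lambda(\kappa_y)$. The $B$-module $B\otimes_\Lambda\kappa_y$ is finite-dimensional. It is simple, because each nonzero submodule contains $\kappa_y$. By adjunction and the hypothesis,
\[
\Hom_B(B\otimes_\Lambda\kappa_{y_1},B\otimes_\Lambda\kappa_{y_2})=\Hom_\Lambda(\kappa_{y_1},\kappa_{y_2}).
\]
So these simple modules are pairwise nonisomorphic and have endomorphism rings $\Delta_y$. By the density theorem, the maps
\[
q_y\colon B\to\End_{\Delta_y}(B\otimes_\Lambda\kappa_y)=E\otimes_Rk(y)
\]
are surjective, and their kernels are distinct.

By Nakayama's lemma, $B$ spans $E$ over $R$. Hence $B$ is prime, and each element of $R'$ is central in $E$. Such an element acts on $B$ as right multiplication by an element of $R$, so it lies in the image of $R\to B$. The map $\Lambda\to B$ of projective right $R$-modules is injective on all closed fibers, so it is split injective. Thus $R'\subseteq R$.

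Every simple quotient ring of $B$ is finite-dimensional. Its simple module therefore contains some $\kappa_y$ and is isomorphic to $B\otimes_\Lambda\kappa_y$. So the $q_y$ are all the simple quotients of $B$. By the Artin--Procesi theorem, $B$ is Azumaya of degree $n$ over $R'$. Now $R$ is a direct summand of $\Lambda$, hence of $B$, so it is finite projective over $R'$, say of rank $\delta$. The Artin--Tate lemma shows that $R'$ is finitely generated. From $n^2=\rank_{R'}B=\delta mn$ we get $n=m\delta$ and $\rank_RB=\delta\rank_R\Lambda$. This proves (1) and (2).

Let $y'$ be the image of $y$. The ring $B\otimes_{R'}k(y')$ is simple, so $q_y$ induces an isomorphism $B\otimes_{R'}k(y')\simeq E\otimes_Rk(y)$. Taking centers gives $k(y')=k(y)$. Moreover, $y'$ determines $\ker q_y$ and hence $y$. So $\spec R\to\spec R'$ is injective on $\bar k$-points, and its separable degree is $1$.
\end{proof}

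\section{Proof of Theorem \ref{T:main}}
Suppose that $F$ is not fully faithful, and let $Z_0$ be a component as in Theorem \ref{T:defect}. We show that each of the three conditions fails. For \eqref{I:block}, this is part of Theorem \ref{T:defect}.

By Lemma \ref{L:blocks}\eqref{LI:onto}, $Z_0$ maps onto a connected component of $X_{\cs}$. At every closed point of that component there is a $\kappa$ with $C\kappa\neq0$, and hence a $\kappa'$ with $\Hom(C\kappa,\kappa')\neq0$. By Lemma \ref{L:points} and \eqref{E:adj},
\[
\Hom(C\kappa,\kappa')=\ker\bigl(\Ext^1(\kappa,\kappa')\to\Hom_{\mathsf T}(F\kappa,F\kappa'[1])\bigr).
\]
So \eqref{I:ks} fails.

The generic point of $Z_0$ maps to a generic point of $X_{\cs}$. Choose an open chart containing the latter, and let $\Lambda$ be the factor of its algebra that belongs to $Z_0$. The center $R$ of $\Lambda$ is a domain, since $Z_0$ is integral. The completions $\Lambda_z$ are prime, so $\Lambda$ has no nonzero nilpotent ideal. Hence $\Lambda\otimes_R\Frac R$ is central simple, and after shrinking the chart $\Lambda$ is Azumaya over $R$. By Lemma \ref{L:open}, Proposition \ref{P:azumaya} applies.

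If $\delta=1$, then $B=\Lambda$ and $\varepsilon$ is an isomorphism on all $\Lambda$-modules. This is impossible, because all closed points of $Z_0$ are defective. So $\Frac R$ is a nontrivial purely inseparable extension of $K'=\Frac R'$, and $k$ has characteristic $p>0$. Choose $g\in R$ with $g\notin K'$ and $f=g^p\in R'$. Then $f$ is not a $p$th power in $K'$. But by Proposition \ref{P:azumaya}(3), it is a $p$th power in the residue field of every closed point of $\spec R'$. Lemma \ref{L:imperfect} now shows that $k$ is perfect. So \eqref{I:field} fails.

We turn to the converse. Let $k$ be perfect of characteristic $p$, and let $X$ be Deligne--Mumford. Write $\COH(X)=\mathsf E\times\mathsf E'$, where $\mathsf E$ is a block of finite, positive homological dimension. By Lemma \ref{L:blocks}, $\mathsf E$ lies over a smooth connected component $X_0$ of $X$, of dimension $d$ say, and its objects of finite length have projective dimension at most $d$. We have $d>0$, as otherwise $\mathsf E$ would be semisimple.

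The relative Frobenius $\phi\colon X_0\to X_0^{(p)}$ is representable, finite and flat of degree $p^d$, and it is a homeomorphism. The residual gerbes of closed points are \'etale over $k$, so $\phi$ induces isomorphisms between them. Hence $\phi_*$ sends generalized points to generalized points, and $\Hom(\kappa,\kappa')\simeq\Hom(\phi^*\phi_*\kappa,\kappa')$. It follows that $\phi^*\phi_*\kappa$ is indecomposable with quotient $\kappa$. If $\kappa\in\mathsf E$, then $\phi^*\phi_*\kappa\in\mathsf E$, and so
\[
\Ext^i(\phi_*\kappa,\phi_*\kappa')=\Ext^i(\phi^*\phi_*\kappa,\kappa')=0=\Ext^i(\kappa,\kappa')\qquad(i>d).
\]
Therefore the functor
\[
F\colon\mathsf D^b(\mathsf E)\times\mathsf D^b(\mathsf E')\to\DB(X_0^{(p)})\times\mathsf D^b(\mathsf E'),\qquad(M,M')\mapsto(\phi_*M,M')
\]
satisfies (BO). Its adjoints are obtained by composing $\phi^*$ and $\phi^!$ with the projection to $\mathsf D^b(\mathsf E)$. It is not fully faithful: on an \'etale cover, the source of the counit $\phi^*\phi_*\kappa\to\kappa$ has $p^d$ times the length of the target. \qed

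\begin{proof}[Proof of Corollary \ref{C:imperfect}]
The kernel $K$ is perfect, and $X$ and $Y$ are smooth, proper and tame. So $\Phi_K$ has left and right adjoints, given by Fourier--Mukai functors with perfect kernels \cite[\S3 and Prop.~5.4]{HP26}. Since $X$ is smooth and tame, $\Ext^i(\kappa,\kappa')=0$ for $i>\dim X=e(x)$. So the stated conditions are (BO), and Theorem \ref{T:main}\eqref{I:field} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:singular}]
Suppose that some block has finite homological dimension. By Lemma \ref{L:blocks}, $X$ is regular. If $X$ has generically trivial stabilizers, then $Z\to X_{\cs}$ is generically an isomorphism, so there is only one block. In that case $\mathrm H^i(\Gx,-)=\Ext^i(\Orb_X,-)$ vanishes on $\COH(\Gx)$ for $i\gg0$. A finite group scheme of finite cohomological dimension is linearly reductive, as its group algebra is self-injective. So $X$ is tame. Under either hypothesis of the corollary, Theorem \ref{T:main}\eqref{I:block} therefore applies.
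\end{proof}

\begin{remark}
The range of degrees left free in (BO) cannot be enlarged at either end. Let $X$ be smooth, proper, connected and tame of dimension $d$. The functor $M\mapsto M\oplus M$ is bijective on $\Hom(\kappa,\kappa'[i])$ unless $x=x'$ and $0\leq i\leq d$. Pullback to the product of $X$ with an elliptic curve is bijective unless $x=x'$ and $1\leq i\leq d+1$. Neither functor is fully faithful.
\end{remark}

\appendix
\section{Closed points over imperfect fields}\label{A:imperfect}
The following lemma is an inseparable analogue of Hilbert's irreducibility theorem. Statements of this kind are familiar in field arithmetic. We include a proof because we need it for rings that may not be geometrically reduced.

\begin{lemma}\label{L:imperfect}
Let $k$ be an imperfect field of characteristic $p$. Let $R$ be a finitely generated $k$-algebra that is a domain, with fraction field $K$. If $f\in R$ is not a $p$th power in $K$, then it is not a $p$th power in $R/\mathfrak m$ for some maximal ideal $\mathfrak m$.
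\end{lemma}
\begin{proof}
We use induction on $d=\dim R$, the case $d=0$ being trivial. We may invert any nonzero element of $R$. Let $d>0$. Then $[K:K^p]=p^d[k:k^p]\geq p^2$, so there is a $y\in K$ outside $K^p(f)$. After adding a $p$th power to $y$, we may assume that it is transcendental over $k$. After localizing, $y\in R$. The rings
\[
R_1=R[T]/(T^p-f),\qquad R_2=R_1[W]/(W^p-y)
\]
are domains. Localizing again, we may assume that $R_2$ is regular. Then $R_1$ is regular by flat descent.

The morphism $y\colon\spec R\to\mathbf A^1_k$ is dominant and $k$ is infinite. So there is a $c\in k$ such that $t=y-c^p$ is not a unit. We have $R_2\simeq R_1[W']/(W'^p-t)$. Since this ring is regular, $t$ does not lie in the square of the maximal ideal of any local ring of $R_1$. Hence $R_1/tR_1$ is regular.

Let $\mathfrak p\subseteq R$ be a minimal prime over $t$. The ring $(R/tR)_{\mathfrak p}[T]/(T^p-f)$ is artinian, local and regular, so it is a field. Thus $f$ is not a $p$th power in $\Frac(R/\mathfrak p)$, and the induction hypothesis applies to $R/\mathfrak p$.
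\end{proof}

\section{A weighted projective plane}\label{A:wpp}
Let $k$ be algebraically closed of characteristic $p$. The stack $X=\mathbf P(1,1,p)$ is smooth, proper and tame, and it has one point with stabilizer $\mu_p$. The category $\COH(X)$ is a single block of finite, positive homological dimension. So neither \eqref{I:field} nor \eqref{I:block} of Theorem \ref{T:main} holds.

\begin{proposition}\label{P:wpp}
Every $k$-linear triangulated functor on $\DB(\mathbf P(1,1,p))$ that has left and right adjoints and satisfies \textup{(BO)} is fully faithful.
\end{proposition}
\begin{proof}
Suppose that some such functor is not. In this proof, $S=k[a,b]=\bigoplus_{i\in\Z/p}S_i$ is graded by degree modulo $p$, and $R=S_0$. The open substack $[\spec S/\mu_p]$ is given by a chart with $P=\bigoplus_i\Orb(i)$. Its algebra $\Lambda$ has center $R$ and is Azumaya of degree $p$ away from the origin.

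Let $B$ be the ring of Lemma \ref{L:open}. It is torsion-free as a right $R$-module, and its construction commutes with shrinking the chart. Apply Proposition \ref{P:azumaya} on the principal opens that avoid the origin. We obtain a subfield $K'\subseteq\Frac R$, over which $\Frac R$ is purely inseparable of degree $\delta$, and $\delta>1$ by Theorem \ref{T:defect}. The normal ring $R'=R\cap K'$ is central in $B$ and contains all $\delta$th powers. So $R$ is finite over $R'$, and $B$ is Azumaya of degree $p\delta$ over $R'$ away from the origin. Now replace all rings by their completions at the origin, and $K'$ by the new $\Frac R'$. Let $q\colon U\to U'$ be the morphism between the punctured spectra of $R$ and $R'$.

We first compute $\operatorname{Pic}U'$. Let $\kappa_i$, for $i\in\Z/p$, be the simple $\Lambda$-modules. The simple $B$-modules are the $B\otimes_\Lambda\kappa_i$. They have projective dimension at most $2$, so $B$ has global dimension at most $2$. Let $P_i$ be the corresponding indecomposable projective right $B$-modules. Each $P_i$ is projective over $\Lambda$, and
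\[
P_i\otimes_\Lambda\kappa_j=P_i\otimes_B(B\otimes_\Lambda\kappa_j)
\]
is one-dimensional for $i=j$ and zero otherwise. So the $P_i$ restrict to the $p$ indecomposable projective right $\Lambda$-modules. In particular, they have rank $p\delta$ over $R'$. Hence $B^{\op}=\mathcal{E}nd(P_0)$ on $U'$, and $P_i\simeq P_0\otimes N_i$ there for line bundles $N_i$. The $q^*N_i$ are the $p$ distinct line bundles $S_j|_U$, in some order.

Conversely, let $N$ be any line bundle on $U'$. The $B$-module $M=\Gamma(U',P_0\otimes N)$ has depth $2$ over $R'$. Dividing $M$ by a regular sequence of length $2$ raises its projective dimension by $2$. So $M$ is projective, and by its rank it is one of the $P_i$. Thus $\operatorname{Pic}U'$ has order $p$. In particular, there is an $N$ with $q^*N\simeq S_1|_U$ and $N^{\otimes p}$ trivial.

View $\Gamma(U',N)$ inside $S_1$. Its elements have no common zero other than the origin, so it contains nonzero elements $f$, $g$ that are coprime in $S$. We have $f/g\in K'$. A trivialization of $N^{\otimes p}$ maps to a unit $u\in R$, and $f^p/u\in R'$. The graded ring
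\[
\bigoplus_{i=0}^{p-1}S_iv^i\subseteq S[v]/(v^p-u^{-1})
\]
is finite over $R$ and local, and its maximal ideal is generated by $av$ and $bv$. So it equals $k[[av,bv]]$. Replace $S$ by this ring and $a,b,f,g$ by $av,bv,fv,gv$. Then $f$, $g$ are still coprime and homogeneous of degree $1$, and now $f^p\in K'$.

The field $K'(f,g)=K'(f)$ has degree at most $p$ over $K'$, while $\Frac S$ is purely inseparable of degree $p\delta>p$ over $K'$. So some nonzero derivation of $\Frac S$ kills $f$ and $g$, which means that $df\wedge dg=0$. The derivation $\partial=a\partial_a+b\partial_b$ satisfies $\partial f=f$ and $\partial g=g$. Contracting with $\partial$ gives $f\,dg=g\,df$, so $f/g$ is a $p$th power in $\Frac S$. As $f$ and $g$ are coprime, $f=wh^p$ for a unit $w$ and some $h\in S$. Applying $\partial$ gives $\partial w=w$. This is impossible, because $\partial w$ lies in the maximal ideal of $S$.
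\end{proof}

On the other hand, (BO) is not sufficient for $\mathbf P(1,1,p)\times\mathbf P^1$, as pushforward along the Frobenius of the second factor shows. So both behaviours occur among smooth, proper, tame stacks with nonreduced stabilizers.

\end{document}
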